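\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theor]{Definition}
\newtheorem{const}[theor]{Construction}
\newtheorem{ex}[theor]{Example}
\newtheorem{re}[theor]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\Mat{\mathrm{Mat}}
\def\KK{\mathbb K}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\GA{\mathbb G_a}
\def\GM{\mathbb G_m}
\def\Qb{\overline{\QQ}}
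\def\Fb{\overline{\FF}_p}

\begin{document}

\title[Rigid varieties with highly transitive automorphism groups]{Rigid varieties with highly transitive\\ automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perepechko recently proved that the neutral component of the automorphism group of a rigid affine variety is a torus. We show that the discrete part of this group can nevertheless act much like the automorphism group of a flexible variety. Let $X$ be the $\SL_2$-character variety of a free group of rank at least three. It is rigid, and $\Aut(X)$ is countable. Over $\CC$, every orbit of $\Aut(X)$ on $m$-tuples of distinct smooth points is dense, for every $m$. Over $\Fb$ with $p$ odd, $\Aut(X)$ is infinitely transitive on the smooth locus. In characteristic zero, the absolute Galois group of $\QQ$ acts faithfully on $\Aut(X)$.
\end{abstract}

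\section{Introduction}

Throughout, $\KK$ is an algebraically closed field of characteristic different from two. An affine variety over $\KK$ is \emph{rigid} if the additive group $\GA$ has no nontrivial action on it. At the other extreme are the \emph{flexible} varieties, whose $\GA$-orbits span the tangent space at each smooth point. In characteristic zero, the automorphism group of a flexible variety of dimension at least two is \emph{infinitely transitive} on the smooth locus, that is, transitive on $m$-tuples of distinct points for all $m$; see~\cite{AFKKZ}.

Automorphism groups of rigid varieties are expected to be small. In characteristic zero they contain a unique maximal torus~\cite{AG}. Perepechko and Zaidenberg conjectured that this torus is the whole neutral component and proved it for normal surfaces~\cite{PZ}. Borovik and Gaifullin treated toric varieties and a class of varieties of complexity one, and gave conditions under which the full group is a finite extension of the torus~\cite{BG}. The general case of the conjecture is now a theorem of Perepechko~\cite{Pe}. What remains to be understood is the countable group of components.

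Can this countable group imitate flexibility? Arzhantsev showed that a $2$-transitive automorphism group forces flexibility as soon as the variety has a nontrivial $\GA$- or $\GM$-action. He conjectured that the last assumption is unnecessary, and asked whether a quasiaffine variety with no such actions can have a transitive, or even infinitely transitive, automorphism group~\cite[Theorem~2, Conjecture~1, Problem~1]{Ar}. A second question is arithmetic. For a torus the group of components is $\mathrm{GL}_n(\ZZ)$, and all its elements are defined over $\QQ$. How far can the discrete automorphisms of a rigid variety over $\QQ$ be from having a common field of definition of finite degree? We study both questions on one classical series of varieties.

\begin{de}
The \emph{Fricke variety} $X_r$ is the categorical quotient of $\SL_2^r$ by simultaneous conjugation. In other words, it is the $\SL_2$-character variety of the free group $F_r$.
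\end{de}

Let $r\geq3$. Then $X_r$ is a normal affine variety of dimension $3r-3$; the complex variety $X_3$ is a hypersurface in $\CC^7$. A short argument with the Brauer group shows that $X_r$ has no nontrivial algebraic families of automorphisms. Thus it is rigid and $\Aut(X_r)$ is countable, see Theorem~\ref{rigid}.

Our first main result is that, for $\KK=\Fb$, the group $\Aut(X_r)$ is infinitely transitive on the smooth locus. For $\KK=\CC$, a countable group cannot be transitive. We prove the closest possible substitute: for every $m$, each orbit on $m$-tuples of distinct smooth points is dense in the Euclidean topology. Both statements are in Theorem~\ref{main}. So over $\Fb$ the answer to Arzhantsev's question is positive and the analogue of his conjecture fails, while over $\CC$ the same holds up to approximation. His conjecture is stated in characteristic zero, and we do not settle it over $\Qb$.

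Our second main result is that $\Gal(\Qb/\QQ)$ acts faithfully on $\Aut(X_r)$, see Theorem~\ref{galois}. In particular, this group is not finitely generated, and no proper subfield of $\Qb$ suffices to define all its elements. The same phenomenon occurs on a smooth rigid affine variety of dimension six, see Corollary~\ref{smooth}. Discrete automorphism groups that are not finitely generated were first found, for projective varieties, by Lesieutre~\cite{Le}.

These results contrast with what is known for the evident symmetries of character varieties. The group $\Out(F_r)$ acts faithfully on $X_r$ by automorphisms defined over $\QQ$, see~\cite{Ho}, and it acts properly discontinuously on a nonempty open subset of $X_r(\CC)$, see~\cite{Min}. For closed surfaces, March\'e and Simon proved that the automorphism group of the $\SL_2(\CC)$-character variety is a finite extension of the mapping class group~\cite{MS}. By Theorem~\ref{galois}, nothing similar is true for free groups.

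The new automorphisms are Nielsen transformations in which a word is replaced by an arbitrary conjugation-equivariant morphism $\SL_2^{r-1}\to\SL_2$. Such morphisms are the elements of norm one in an order of a quaternion algebra. The closest earlier work that we know is by Marshall and Martin~\cite{MM}, who studied norm one elements of a related order and found examples with irrational coefficients. We produce such elements systematically, by conjugating congruence subgroups by non-invertible elements of the order. Section~\ref{sconst} gives this construction. Section~\ref{sgal} shows that it reaches every algebraic number, and Section~\ref{sval} shows that the resulting morphisms approximate arbitrary values at finitely many points.

\section{Preliminaries}

We write $G=\SL_2(\KK)$ and let $G$ act on $\PP^1$ in the usual way. Two noncentral elements of $G$ commute if and only if they have the same fixed points. The centralizer of a nonscalar matrix $y\in\Mat_2(\KK)$ is $\KK+\KK y$.

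\subsection{Algebraic families}
Following~\cite{Ra}, a family $(\varphi_b)_{b\in B}$ of automorphisms of a variety $X$ is \emph{algebraic} if $B$ is a variety and the map $B\times X\to X$ is a morphism. The \emph{neutral component} $\Aut(X)^0$ consists of the members of those algebraic families that have an irreducible base and contain the identity. It contains every connected algebraic group of automorphisms. So if $\Aut(X)^0$ is trivial, then $X$ is rigid and has no nontrivial torus actions.

\subsection{Fricke varieties}
Let $a_1,\ldots,a_n\colon G^n\to G$ be the projections, where $n\geq2$, and put $O_n=\KK[G^n]^G=\KK[X_n]$. A tuple in $G^n$ is \emph{irreducible} if its members have no common fixed point on $\PP^1$. We use the following standard facts, see, e.g.,~\cite{BH}. A pair $(a,b)$ is irreducible if and only if $\tr(aba^{-1}b^{-1})\neq2$, and then $1,a,b,ab$ is a basis of $\Mat_2(\KK)$. Conjugacy classes of irreducible tuples are the points of an open subset $U_n\subset X_n$, and they are separated by traces of words.

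\begin{lem}\label{pair}
For every irreducible tuple, some pair $(a_i,a_j)$ or $(a_i,a_ja_k)$ with distinct indices is irreducible.
\end{lem}
\begin{proof}
Suppose all pairs $(a_i,a_j)$ are reducible, and take a noncentral $a_i$. It has two fixed points $P,Q$, since a unique fixed point would be shared by the whole tuple. Some $a_j$ moves $P$ and hence fixes $Q$. Some $a_k$ moves $Q$ and hence fixes $P$. Then $a_ja_k$ moves both points.
\end{proof}

Each pair in Lemma~\ref{pair} is part of a basis of $F_n$. The next lemma is well known over $\CC$, see~\cite{FL}.

\begin{lem}\label{reg}
For $r\geq3$, the smooth locus of $X_r$ is $U_r$.
\end{lem}
\begin{proof}
On the open set $V=\{\tr a_1\neq\pm2\}$, adjoin an eigenvalue of $a_1$. Diagonalizing $a_1$ identifies the resulting \'etale double cover with
$(\GM\setminus\{\pm1\})\times(G^{r-1}/\!/\GM)$.
Here $\GM$ acts on the upper right entries $b_2,\ldots,b_r$ with weight $1$ and on the lower left entries $c_2,\ldots,c_r$ with weight $-1$.

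A point is irreducible exactly when some $b_ic_j\neq0$. On this set the quotient map is a trivial $\GM$-bundle, so the quotient is smooth. A reducible point is represented by diagonal matrices. Near it, the quotient is the product of a smooth variety with the cone of matrices $(b_ic_j)$ of rank at most one, and the point lies over the vertex. The vertex is singular because $r\geq3$.

The set $X_r\setminus U_r$ is the image of the set of diagonal tuples. It is therefore irreducible and meets $V$, so all its points are singular. It remains to move any point of $U_r$ into $V$ by an automorphism of $F_r$. Take an irreducible pair $(a,b)$ from Lemma~\ref{pair}. If both traces are $\pm2$, then up to signs $a$ and $b$ are upper and lower unitriangular, and $\tr(ab^{\pm1})=2\pm c$ with $c\neq0$. At least one of these two numbers differs from $\pm2$.
\end{proof}

\subsection{Equivariant matrix functions}
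Let $\Lambda_n$ be the $O_n$-algebra of morphisms $G^n\to\Mat_2(\KK)$ that commute with conjugation. For $\lambda\in\Lambda_n$ put $\overline\lambda=\tr\lambda-\lambda$, so that $\lambda\overline\lambda=\det\lambda\in O_n$. The group
$$
\Gamma_n=\{u\in\Lambda_n\mid\det u=1\}
$$
consists of all equivariant morphisms $G^n\to G$ and contains the word maps. If $u\in\Gamma_2$ and $h,h'\in\Gamma_n$, then $u(h,h')\in\Gamma_n$.

On the open set where a pair of words $(a,b)$ is irreducible, $\Lambda_n$ is free with basis $1,a,b,ab$, and its fibres are matrix algebras. Thus $\Lambda_n$ defines an Azumaya algebra of degree two on $U_n$. Its reduced trace and norm are $\tr$ and $\det$.

\begin{lem}\label{division}
For $r\geq3$, the generic fibre $D$ of $\Lambda_r$ is a division algebra over $\KK(X_r)$.
\end{lem}
\begin{proof}
Let $E=\KK(s,t)$ and let $Q$ be the quaternion division algebra over $E$ with generators $\mathbf i,\mathbf j$, where $\mathbf i^2=s$ and $\mathbf j^2=t$. The elements $a=(1+\mathbf i)(1-\mathbf i)^{-1}$ and $b=(1+\mathbf j)(1-\mathbf j)^{-1}$ have norm one and generate $Q$. Split $Q$ over a separable closure of $E$. The tuple $(a,b,1,\ldots,1)$ becomes irreducible and is conjugate to all its Galois conjugates, so it gives an $E$-point of $U_r$. The fibre of $\Lambda_r$ at this point is $Q$. Hence $\Lambda_r$ has nonzero Brauer class on $U_r$. The Brauer group of a smooth irreducible variety injects into that of its function field~\cite[IV.2.6]{Mi}, so $D$ is not split.
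\end{proof}

\section{Rigidity of Fricke varieties}

From now on $r\geq3$.

\begin{prop}\label{families}
Let $V\subset U_r$ be a nonempty affine open set and $C$ a smooth irreducible curve. Suppose $\varphi\colon C\times V\to U_r$ is a morphism and $\varphi(c_0,\cdot)$ is the inclusion for some $c_0\in C$. Then $\varphi(c,\cdot)$ is the inclusion for all $c$.
\end{prop}
\begin{proof}
We may assume that $C$ is affine. An Azumaya algebra of degree two has a class in \'etale $H^2$ with coefficients $\ZZ/2$ that lifts its Brauer class. Since $H^2(C,\ZZ/2)=0$, the K\"unneth formula~\cite{De} writes the class of $\varphi^*\Lambda_r$ as
$$
\beta+\sum\chi_i\cup\psi_i,\qquad \beta\in H^2(V,\ZZ/2),\quad \chi_i\in H^1(C,\ZZ/2),\quad\psi_i\in H^1(V,\ZZ/2).
$$
Restriction to $c_0$ shows that $\beta$ is the class of $\Lambda_r|_V$.

Let $t$ be a local parameter at a point $P$ of the smooth completion of $C$, and put $L=\KK(V)$. All $\chi_i$ vanish over $\KK((\sqrt t))$. So over $L((\sqrt t))$ the algebra $\varphi^*\Lambda_r$ is isomorphic to $D\otimes_LL((\sqrt t))$. By Lemma~\ref{division}, the norm form of $D$ is anisotropic. Looking at terms of lowest order, we see that an element of norm one has no pole, and neither has its trace.

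Thus, for every word $w$, the function $(\tr w)\circ\varphi\in\KK[C]\otimes\KK[V]$ has no pole at $P$. As $P$ is arbitrary, this function does not depend on $c$. Traces of words separate the points of $U_r$, which gives the claim.
\end{proof}

\begin{theor}\label{rigid}
\begin{enumerate}
\item[$(i)$] For every nonempty open set $Y\subset X_r$, the group $\Aut(Y)^0$ is trivial. In particular, $X_r$ is rigid.
\item[$(ii)$] The group $\Aut(X_r)$ is countable, and its elements are defined over the algebraic closure of the prime field.
\end{enumerate}
\end{theor}
\begin{proof}
$(i)$. Automorphisms of $Y$ preserve $Y\cap U_r$ by Lemma~\ref{reg}. Any two points of an irreducible variety lie in the image of a smooth irreducible curve, so Proposition~\ref{families} applies.

$(ii)$. Fix generators of $O_r$ defined over the prime field. The automorphisms $\varphi$ such that $\varphi$ and $\varphi^{-1}$ have degree at most $d$ in these generators form an algebraic set defined over that field. An irreducible component of this set, multiplied by the inverse of one of its members, lies in $\Aut(X_r)^0$. So the set is finite.
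\end{proof}

\section{Construction of automorphisms}\label{sconst}

\begin{const}\label{shear}
For $u\in\Gamma_{r-1}$, the map
$$
(a_1,\ldots,a_r)\mapsto(a_1,\ldots,a_{r-1},\,u(a_1,\ldots,a_{r-1})\,a_r)
$$
is an equivariant automorphism of $G^r$. We call the induced automorphism $s_u$ of $X_r$ a \emph{shear}. The map $u\mapsto s_u$ is a homomorphism. It is injective, since $\tr(ua_r)=\tr a_r$ for all $a_r$ implies $u=1$.
\end{const}

So our task is to find many elements of $\Gamma=\Gamma_n$. Write $\Lambda=\Lambda_n$. For a nonzero $f\in O_n$, consider the normal subgroup
$$
\Gamma(f)=\{\gamma\in\Gamma\mid\gamma-1\in f\Lambda\}.
$$
The following lemma is a form of the familiar relation between the elements $1+xy$ and $1+yx$ of a ring.

\begin{lem}\label{conj}
Let $\delta\in\Lambda$ and $f=\det\delta\neq0$. Then $\delta\,\Gamma(f)\,\delta^{-1}\subset\Gamma$.
\end{lem}
\begin{proof}
We have $\delta(1+f\lambda)\delta^{-1}=1+\delta\lambda\overline\delta$, and this element of $\Lambda$ has determinant one.
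\end{proof}

Two identities supply elements of the groups $\Gamma(f)$. First, if $\gamma=1+f\lambda$ and $\gamma'=1+f'\lambda'$ lie in $\Gamma$, then
\begin{equation}\label{comm}
[\gamma,\gamma']:=\gamma\gamma'\gamma^{-1}\gamma'^{-1}=1+ff'(\lambda\lambda'-\lambda'\lambda)\gamma^{-1}\gamma'^{-1}\in\Gamma(ff').
\end{equation}
Second, let $h\in\Gamma$ and let $\zeta$ be a root of unity of odd order $N=2s+1$. By the Cayley--Hamilton theorem, $(h-\zeta^j)(h-\zeta^{-j})=-\zeta^{-j}\det(h-\zeta^j)\,h$. Hence, for some root of unity $\omega$,
\begin{equation}\label{power}
h^N=1+\omega\prod_{j=1}^s\det(h-\zeta^j)\cdot(h-1)h^s.
\end{equation}

\begin{ex}\label{q8}
Let $n=2$, write $a,b$ for $a_1,a_2$, and let $i=\sqrt{-1}\in\KK$. Since $-a^2=1-(\tr a)a$, formula~\eqref{comm} gives
$$
[a^2,b^2]=1+\tr a\,\tr b\,(ab-ba)a^{-2}b^{-2}.
$$
The element $\delta=(a-i)(b-i)$ has determinant $-\tr a\,\tr b$. Therefore
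$$
u=\delta[a^2,b^2]\delta^{-1}=1-(a-i)(b-i)(ab-ba)a^{-2}b^{-2}(b^{-1}-i)(a^{-1}-i)
$$
lies in $\Gamma_2$. Evaluate it at matrices $A,B$ with $A^2=B^2=-1$ and $AB=-BA$. Using $(B-i)^2=-2i(B-i)$ and $(A-i)(B-i)(A-i)=-2(A-i)$, we get
$$
u(A,B)=1-2(A-i)(B-i)^2(A-i)AB=1-8(A-i)B.
$$
This is a nontrivial unipotent matrix. Since $A$ and $B$ generate the quaternion group of order eight, $u$ is not a word map.
\end{ex}

\section{Action of the absolute Galois group}\label{sgal}

In this section $\KK=\Qb$ and $\Gamma=\Gamma_2$. We write $a=a_1$, $b=a_2$ and $\tau=\tr a$.

\subsection{Admissible functions}
Regard $\Gamma$ as a subgroup of $\SL_2(\Omega)$, where $\Omega$ is an algebraic closure of $\KK(G^2)$. It is Zariski dense. Indeed, the powers of $a$ are dense in a maximal torus, while $b$ does not normalize this torus and has no common eigenvector with $a$. Consequently every noncentral normal subgroup of $\Gamma$ is Zariski dense as well.

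\begin{de}
A nonzero $f\in O_2$ is \emph{admissible} if the subgroup $\Gamma(f)$ is not central.
\end{de}

Nonzero constants and divisors of admissible functions are admissible. By~\eqref{comm} and density, so are products of admissible functions.

\begin{lem}\label{pell}
Let $A,B\in\KK[\tau]$ with $B\neq0$. If $f=A^2-(\tau^2-4)B^2$ is admissible, then so is $B$.
\end{lem}
\begin{proof}
The element $a_0=a-a^{-1}$ has trace zero and satisfies $a_0^2=\tau^2-4$. So $\varepsilon=A+Ba_0$ has determinant $f$. For $\gamma=1+f\lambda\in\Gamma(f)$ we have $\varepsilon\gamma\varepsilon^{-1}\in\Gamma$ by Lemma~\ref{conj}, and
$$
\varepsilon\gamma\varepsilon^{-1}-\gamma=B\,(a_0\lambda-\lambda a_0)\,\overline\varepsilon.
$$
Thus $\varepsilon\gamma\varepsilon^{-1}\gamma^{-1}\in\Gamma(B)$. Since $\Gamma(f)$ is Zariski dense and $\varepsilon$ is not scalar, these elements cannot all be central.
\end{proof}

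We will show that Lemma~\ref{pell} alone generates all polynomials in $\tau$. This is easier to see after a change of variable.

\begin{de}
A nonconstant $\Phi\in\KK(w)$ is \emph{reciprocal} if $\Phi(w)\Phi(-w)=1$. A set $S\subset\KK^\times$ is \emph{saturated} if $1\in S$, $-S=S$, and for every reciprocal $\Phi$ with all zeros in $S$, all solutions $w\in\KK^\times$ of $\Phi(w)=\pm1$ lie in $S$.
\end{de}

A reciprocal function takes the values $\pm1$ at $0$ and $\infty$. So it has the form
\begin{equation}\label{blaschke}
\Phi(w)=\pm\prod_{j=1}^k\frac{w-c_j}{w+c_j},
\end{equation}
where $c_1,\ldots,c_k\in\KK^\times$ are its zeros. For $c\in\KK^\times$ put $g_c=c^2(\tau+2)-(\tau-2)$. Then $g_{\pm1}=4$, and for $c\neq\pm1$ the polynomial $g_c$ is linear with root $\tau_c=2(1+c^2)/(1-c^2)$.

\begin{lem}\label{admsat}
The set of all $c\in\KK^\times$ such that $g_c$ is admissible is saturated.
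\end{lem}
\begin{proof}
Let $\Phi$ be as in~\eqref{blaschke}, with all $g_{c_j}$ admissible. The element
$$
\varepsilon_c=c^2(\tau+2)+(\tau-2)+2ca_0
$$
has determinant $g_c^2$. Write $\prod_j\varepsilon_{c_j}=A+Ba_0$ with $A,B\in\KK[\tau]$. Then $A^2-(\tau^2-4)B^2$ is admissible.

The substitution $\tau\mapsto\tau_w$, $a_0\mapsto w(\tau_w+2)$ is a homomorphism $\KK[\tau,a_0]\to\KK(w)$. It sends $\varepsilon_c$ to $(\tau_w+2)(w+c)^2$. Hence
$$
A(\tau_w)\pm w(\tau_w+2)B(\tau_w)=(\tau_w+2)^k\prod_j(w\pm c_j)^2.
$$
As $\Phi$ is not constant, $B\neq0$, and $B$ is admissible by Lemma~\ref{pell}. If $c\neq0,\pm1$ and $\Phi(c)=\pm1$, then the two products agree at $w=c$. So $B(\tau_c)=0$, and $g_c$ divides $B$.
\end{proof}

\subsection{Saturated sets}
The last step of the next proof is the degree reduction used in Schur's algorithm and in Richards' theorem~\cite{Ri}.

\begin{lem}\label{sat}
The only saturated subset of $\Qb^\times$ is $\Qb^\times$ itself.
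\end{lem}
\begin{proof}
Let $S$ be the intersection of all saturated sets. It is saturated. We prove that $F=S\cup\{0\}$ is an algebraically closed field.

\emph{Step 1. If $\psi$ is a nonconstant odd rational function and $\psi^{-1}(1)\subset S$, then $\psi^{-1}(S)\subset S$.}
Note that $\psi$ maps $\{0,\infty\}$ into itself. The set $S'=\{c\in\KK^\times\mid\psi^{-1}(c)\subset S\}$ contains $1$ and is symmetric. If $\Phi$ is reciprocal with zeros in $S'$, then $\Phi\circ\psi$ is reciprocal with zeros in $S$. So $\Phi(c)=\pm1$ with $c\in\KK^\times$ implies $\psi^{-1}(c)\subset S$. Thus $S'$ is saturated and contains $S$.

Taking $\psi=1/w$ and $\psi=w/c$ with $c\in S$, we see that $S$ is a multiplicative group.

\emph{Step 2. $F$ is a field.}
Let $Q(w)=\prod(w+c_j)$ with $c_j\in S$, and suppose that its even and odd parts are both nonzero. Then $Q(-w)/Q(w)$ is reciprocal with zeros in $S$. It follows that the nonzero roots of both parts lie in $S$.

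For three factors, the even part is $(c_1+c_2+c_3)w^2+c_1c_2c_3$. Since $S$ is a group containing $-1$, we obtain $c_1+c_2+c_3\in F$. In particular, $3,5\in S$. The odd part of $(w+1)^3(w+5)$ is $8w(w^2+2)$, so $2\in S$. Finally, $c+c'=c+c'/2+c'/2\in F$ for all $c,c'\in S$.

\emph{Step 3. Every nonconstant odd $\psi\in F(w)$ satisfies $\psi^{-1}(F\cup\{\infty\})\subset F\cup\{\infty\}$.}
We use induction on $d=\deg\psi$. After multiplying $\psi$ by an element of $S$, we may assume $\psi(c)=1$ for some $c\in S$. The function $\Phi=(1-\psi)/(1+\psi)$ is reciprocal and vanishes at $c$. Hence
$$
\Phi=\frac{w-c}{w+c}\,\Phi_1,\qquad\Phi_1\in F(w),\quad\deg\Phi_1=d-1.
$$
If $d>1$, then $\Phi_1$ is reciprocal, and $\psi_1=(1-\Phi_1)/(1+\Phi_1)$ is odd of degree $d-1$. By induction the zeros of $\Phi_1$, which form the set $\psi_1^{-1}(1)$, lie in $S$. So in all cases the zeros of $\Phi$, which form the set $\psi^{-1}(1)$, lie in $S$. Step~1 gives $\psi^{-1}(S)\subset S$. Also $\psi^{-1}(\{0,\infty\})=\Phi^{-1}(\{\pm1\})\subset F\cup\{\infty\}$, since $S$ is saturated.

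For a nonzero polynomial $P\in F[w]$, apply Step~3 to $\psi=wP(w)P(-w)$. It shows that all roots of $P$ lie in $F$.
\end{proof}

\begin{prop}\label{alladm}
Every nonzero polynomial in $\Qb[\tau]$ is admissible.
\end{prop}
\begin{proof}
By Lemmas~\ref{admsat} and~\ref{sat}, every polynomial that does not vanish at $\pm2$ is admissible. This applies to $1-(\tau^2-4)^3$, so $\tau^2-4$ is admissible by Lemma~\ref{pell}.
\end{proof}

\subsection{Faithfulness}
The varieties $G^n$ and $X_r$ are defined over $\QQ$. So $\Gal(\Qb/\QQ)$ acts on $\Gamma_n$ and on $\Aut(X_r)$, and the map $u\mapsto s_u$ is equivariant.

\begin{theor}\label{galois}
The group $\Gal(\Qb/\QQ)$ acts faithfully on $\Gamma_2$, and hence on the countable group $\Aut(X_r)$ for every $r\geq3$. Over any algebraically closed field of characteristic zero, $\Aut(X_r)$ is not finitely generated.
\end{theor}
\begin{proof}
Suppose $\sigma$ fixes $\Gamma$ pointwise. Take $\alpha\in\Qb$ and put $\delta=a-\alpha$. The function $f=\det\delta=1+\alpha^2-\alpha\tau$ is admissible by Proposition~\ref{alladm}. For $\gamma\in\Gamma(f)$, both $\gamma$ and $\delta\gamma\delta^{-1}$ lie in $\Gamma$, so
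$$
\delta\gamma\delta^{-1}=\sigma(\delta)\,\gamma\,\sigma(\delta)^{-1}.
$$
Since $\Gamma(f)$ is Zariski dense, the matrices $a-\alpha$ and $a-\sigma(\alpha)$ are proportional. As $a$ is not scalar, $\sigma(\alpha)=\alpha$. Thus $\sigma=1$.

The group $\Gamma_2\subset\Gamma_{r-1}$ embeds equivariantly in $\Aut(X_r)$. By Theorem~\ref{rigid}, $\Aut(X_r)$ does not change under algebraically closed extensions of $\Qb$. If it were finitely generated, it would be fixed pointwise by an open subgroup of the Galois group.
\end{proof}

\begin{cor}\label{smooth}
There is a smooth rigid affine variety $Y$ of dimension six, defined over $\QQ$, such that $\Aut(Y)^0$ is trivial and $\Gal(\Qb/\QQ)$ acts faithfully on $\Aut(Y_{\Qb})$.
\end{cor}
\begin{proof}
Take $Y=\{\tr[a_1,a_2]\neq2\}\subset U_3$. It is preserved by all shears.
\end{proof}

\section{Values of equivariant maps}\label{sval}

In this section $\KK$ is $\CC$ or $\Fb$, and $\Gamma=\Gamma_n$ with $n\geq2$. Fix irreducible, pairwise non-conjugate tuples $x_1,\ldots,x_m\in G^n$. For $\lambda\in\Lambda$ write $\lambda(x)=(\lambda(x_1),\ldots,\lambda(x_m))$, and put
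$$
H=\{u(x)\mid u\in\Gamma\}\subset G^m.
$$
Our goal is the following approximation theorem.

\begin{theor}\label{approx}
If $\KK=\Fb$, then $H=G^m$. If $\KK=\CC$, then $H$ is dense in $G^m$ in the Euclidean topology.
\end{theor}

\subsection{Algebraic density}
For $\KK=\CC$ we regard $G^m$ as a real algebraic group, and in this subsection ``closed'' refers to the real Zariski topology. For $\KK=\Fb$ we regard every subgroup as closed. Let $Z$ be the closure of $H$. For $h\in\Gamma$, let $Z_h$ be the smallest closed normal subgroup of $Z$ containing $h(x)$.

\begin{lem}\label{hecke}
For every $h\in\Gamma$ there is an even $e>0$ with the following property. If $\zeta\neq1$ is a root of unity of order prime to $e$, then $\delta_\zeta=h(x)-\zeta$ is invertible and $\delta_\zeta Z_h\delta_\zeta^{-1}\subset Z$.
\end{lem}
\begin{proof}
Let $C$ be the closure of the group generated by $h(x)$. Choose an even $e$ divisible by the number of connected components of $C$, which is $|C|$ if $\KK=\Fb$. Let $e$ also be divisible by the order of each eigenvalue of an $h(x_i)$ that is a root of unity. Then $\delta_\zeta$ is invertible.

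Let $N$ be the order of $\zeta$. The closure of the group generated by $h(x)^N$ has index dividing both $N$ and $e$ in $C$, so it equals $C$. By~\eqref{power}, $h^N\in\Gamma(f)$ for $f=\det(h-\zeta)$. Hence the closure of the image of $\Gamma(f)$ contains $Z_h$. Now apply Lemma~\ref{conj}.
\end{proof}

We call such $\zeta$ \emph{good for $h$}. Over $\CC$ they are not real. Over $\Fb$ they generate the whole field. Indeed, by Zsigmondy's theorem~\cite{Zs}, for every $d>2$ there is a prime $\ell$ modulo which $p$ has order $d$. Then $\ell>d$, and a primitive $\ell$-th root of unity generates $\FF_{p^d}$.

\begin{lem}\label{nonel}
Let $m=1$. Then $H$ is infinite and preserves no set of one or two points of $\PP^1$.
\end{lem}
\begin{proof}
Suppose that $h,h'\in H$ are conjugate in $H$ and do not commute. By Lemma~\ref{hecke}, $Z$ contains the matrices $y_\zeta=(h-\zeta)h'(h-\zeta)^{-1}$ for infinitely many $\zeta$. They are pairwise distinct, since $(h-\zeta)^{-1}(h-\zeta')$ is a nonscalar element of $\KK+\KK h$ for $\zeta\neq\zeta'$. Moreover,
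\begin{equation}\label{traces}
\tr y_\zeta=\tr h',\qquad\tr(hy_\zeta)=\tr(hh').
\end{equation}

Let us show that such $h,h'$ exist. Otherwise the fixed point set of each noncentral element of $H$ is $H$-invariant. By irreducibility it consists of two points, and some element of $H$ interchanges them. In particular, $H$ has no nontrivial unipotent elements. Take a noncentral $A\in H$ and an element $B\in H$ interchanging its fixed points. Then $B^2=-1$ and $BAB^{-1}=A^{-1}$. The element $A$ preserves the pair of fixed points of $B$ and does not commute with $B$, so it interchanges them. Hence $A^2=-1$ and $AB=-BA$. Now Example~\ref{q8} gives a nontrivial unipotent element of $H$, a contradiction. Thus $Z$ and $H$ are infinite.

Suppose $H$ preserves a pair of points. Then $Z$ lies in the normalizer $N(T)$ of a maximal torus. Take $h\in H\setminus T$ and $t\in H\cap T$ with $t^4\neq1$. The matrices $h$ and $h'=tht^{-1}=t^2h$ have trace zero and are not proportional, so they do not commute. But $T$ has only two elements of trace zero, and $\tr(h\cdot sh)=-\tr s$ for $s\in T$. So only finitely many elements of $N(T)$ satisfy~\eqref{traces}, a contradiction.
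\end{proof}

\begin{lem}\label{one}
If $m=1$, then $Z=G$.
\end{lem}
\begin{proof}
We first find a subfield $k\subset\KK$ and a $k$-form $A\subset\Mat_2(\KK)$ of the matrix algebra whose group $A^1$ of elements of determinant one is normal in $Z$.

Let $\KK=\CC$. By Lemma~\ref{nonel}, the Lie algebra $\mathfrak z$ of $Z$ is nonzero and $H$ is dense in the complex Zariski topology. The complex subspaces $\mathfrak z+i\mathfrak z$ and $\mathfrak z\cap i\mathfrak z$ of $\mathfrak{sl}_2$ are $H$-invariant. So $\mathfrak z$ is $\mathfrak{sl}_2(\CC)$ or a real form of it. Thus the identity component of $Z$ is conjugate to $\SL_2(\CC)$, $\SL_2(\RR)$ or $\mathrm{SU}(2)$. It equals $A^1$ for a form $A$ over $k=\CC$ or $k=\RR$.

Let $\KK=\Fb$, and write $H$ as an increasing union of finite groups $H_j$. Their fixed point sets in the symmetric square of $\PP^1$ are Zariski closed and decrease. By Lemma~\ref{nonel}, these sets are empty for large $j$. Dickson's theorem states that a finite subgroup of $\PGL_2(\Fb)$ of order greater than $60$, with no invariant set of one or two points, is conjugate to some $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$; see~\cite{Fa}. So for large $j$ the derived subgroup of $H_j$ is conjugate to $\SL_2(\FF_{q_j})$, and its additive span is conjugate to $\Mat_2(\FF_{q_j})$. The union of these spans is a form $A$ over the infinite field $k=\bigcup\FF_{q_j}$, and $A^1$ is the derived subgroup of $Z$.

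In both cases $A^1$ spans $A$, is perfect, and is simple modulo its centre. Choose $h\in\Gamma$ such that $h(x)$ is a noncentral element of $A^1$. Then $Z_h\supset A^1$. For good $\zeta$, we get $\delta_\zeta A^1\delta_\zeta^{-1}\subset Z$. This subgroup is connected in the first case and perfect in the second, so it lies in $A^1$. Therefore $\delta_\zeta$ normalizes $A$. By the Skolem--Noether theorem, $c(h(x)-\zeta)\in A$ for some $c\in\KK^\times$. Since $1$ and $h(x)$ are independent elements of $A$, it follows that $\zeta\in k$. As this holds for all good $\zeta$, we conclude that $k=\KK$.
\end{proof}

\begin{lem}\label{zar}
For every $m$, we have $Z=G^m$.
\end{lem}
\begin{proof}
The image of a real algebraic group under a homomorphism has finite index in its closure, and $G$ is connected. So by Lemma~\ref{one}, $Z$ maps onto each factor.

Let $m=2$ and suppose $Z\neq G^2$. By Goursat's lemma, the image of $Z$ in $\PSL_2(\KK)^2$ is the graph of an automorphism. By the theorem of Schreier and van der Waerden~\cite[Chapter~IV]{Di}, this automorphism is the composition of a conjugation and a field automorphism $\sigma$. For $\KK=\CC$ it is continuous, so $\sigma$ is the identity or complex conjugation. Replacing $x_2$ by a conjugate tuple, we may assume that $Z\subset\{(g,\pm\sigma(g))\mid g\in G\}$.

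Take $h\in\Gamma$ with $h_1=h(x_1)$ noncentral, and write $h(x_2)=\epsilon\sigma(h_1)$, where $\epsilon=\pm1$. The group $Z_h$ maps onto the first factor. So Lemma~\ref{hecke} shows that, for good $\zeta$, the matrices $\epsilon\sigma(h_1)-\zeta$ and $\sigma(h_1-\zeta)$ induce the same automorphism of $\PSL_2(\KK)$. They are therefore proportional, which gives $\zeta=\epsilon\sigma(\zeta)$. Since $\zeta$ has odd order, $\epsilon=1$. Thus $\sigma$ fixes all good $\zeta$ and is the identity. We obtain $h(x_1)=h(x_2)$ whenever $h(x_1)$ is noncentral. Such elements $h$ generate $\Gamma$, so $x_1=x_2$, a contradiction.

For general $m$, we now know that $Z$ maps onto every pair of factors. Fix $i$. For each $j\neq i$, the elements of $Z$ with trivial $j$-th component take all values in the $i$-th factor. Since $G$ is perfect, iterated commutators of such elements show that $Z$ contains the $i$-th factor.
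\end{proof}

This proves Theorem~\ref{approx} for $\KK=\Fb$.

\subsection{Euclidean density}
Let $\KK=\CC$. The tuples $x_i$ may generate Schottky groups, so word maps alone do not help. We show by counting that $H$ has too many elements of bounded norm to be discrete.

\begin{lem}\label{indep}
Let $z\in\CC$ satisfy $0<|z|<1/2$ and $|\operatorname{Im}z|\geq|z|/2$. Let $\zeta$ be a root of unity of prime order $\ell=2s+1$ that has degree $\ell-1$ over $\QQ(z)$. Then the numbers
$$
t_j=\frac{z^{-1}-\zeta^j}{z-\zeta^j},\qquad j=1,\ldots,s,
$$
are multiplicatively independent.
\end{lem}
\begin{proof}
Suppose $\prod t_j^{e_j}=1$. Apply the automorphisms $\zeta\mapsto\zeta^{b}$ and $\zeta\mapsto\zeta^{-b}$ over $\QQ(z)$, take logarithms of absolute values, and subtract. This gives
$$
\sum_je_j\bigl(\log|1-z\zeta^{bj}|-\log|1-z\zeta^{-bj}|\bigr)=0\quad\text{for all }b\in\ZZ/\ell.
$$
Put $E(b)=\sum_je_j\operatorname{Im}\zeta^{bj}$. Expanding the logarithms, we obtain
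$$
\sum_{\nu\geq1}\frac{\operatorname{Im}z^\nu}{\nu}\,E(b\nu)=0.
$$
Choose $b$ with $|E(b)|$ maximal. Since $\sum_{\nu\geq2}|z|^\nu/\nu<|z|/2\leq|\operatorname{Im}z|$, we must have $E(b)=0$. So $E$ vanishes identically. The characters $b\mapsto\zeta^{\pm bj}$ are distinct, hence all $e_j$ are zero.
\end{proof}

\begin{prop}\label{nondiscrete}
The group $H\subset G^m$ is not discrete.
\end{prop}
\begin{proof}
By Lemma~\ref{zar}, there is $h\in\Gamma$ with $\tr h(x_1)\notin\RR$. Then $h(x_1)$ has a non-real eigenvalue of absolute value less than one. Replace $h$ by a suitable power and $x_1$ by a conjugate tuple. We may then assume that $h(x_1)=\operatorname{diag}(z^{-1},z)$, where $z$ satisfies the inequalities of Lemma~\ref{indep}. Choose a conjugate $h'$ of $h$ in $\Gamma$ such that $h'(x_1)$ fixes neither $0$ nor $\infty$.

Let $k$ be the field generated by the entries of $h(x_1)$ and $h'(x_1)$. Its algebraic numbers form a number field. So the cyclotomic fields of distinct sufficiently large prime levels are linearly disjoint from $k$ and from each other. All primes below are taken that large, and greater than $3$.

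\emph{Step 1. Many elements of controlled norm.}
Fix $M\geq2$. Choose roots of unity $\xi_1,\ldots,\xi_M$ of distinct prime orders, and let $N$ be the product of these orders. Put $v=h'^N$. We take $N$ so large that $v(x_1)$ maps $\{0,\infty\}$ into its complement. By~\eqref{power},
$$
v=1+g\mu,\qquad\text{where } g=\prod_{i=1}^M\det(h'-\xi_i)\ \text{ and }\ \mu\in\Lambda.
$$
Now let $\zeta$ be a root of unity of a further prime order $\ell=2s+1$, which will tend to infinity. For every map $\pi\colon\{1,\ldots,s\}\to\{1,\ldots,M\}$ put
$$
P_i=\prod_{\pi(j)=i}(h-\zeta^j),\qquad\delta_\pi=P_1(h'-\xi_1)P_2(h'-\xi_2)\cdots P_M(h'-\xi_M).
$$
The determinant $f=g\prod_{j=1}^s\det(h-\zeta^j)$ of $\delta_\pi$ does not depend on $\pi$. By~\eqref{comm} and~\eqref{power}, the element $\gamma=[h^\ell,v]$ equals $1+f\lambda$, where
$$
\lambda=\omega\bigl((h-1)h^s\mu-\mu(h-1)h^s\bigr)h^{-\ell}v^{-1}.
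$$
Put $\gamma'=h\gamma h^{-1}$. By Lemma~\ref{conj}, the group $\Gamma$ contains
$$
u_\pi=\delta_\pi\gamma\delta_\pi^{-1}=1+\delta_\pi\lambda\overline{\delta_\pi},\qquad
u'_\pi=\delta_\pi\gamma'\delta_\pi^{-1}=1+\delta_\pi h\lambda h^{-1}\overline{\delta_\pi}.
$$
On $G^m$ we use the maximum of the operator norms of the components. The last formulas give
\begin{equation}\label{norm}
\|u_\pi(x)\|,\ \|u'_\pi(x)\|\leq R:=C_MC^\ell.
\end{equation}
Here $C>1$ depends only on $h(x)$, and $C_M$ does not depend on $\ell$ or $\pi$.

\emph{Step 2. The pairs $(u_\pi(x_1),u'_\pi(x_1))$ are distinct.}
In this step everything is evaluated at $x_1$, where all $\delta_\pi$ are invertible. The element $vh^{-\ell}v^{-1}$ moves both $0$ and $\infty$, hence so does $\gamma$. The fixed point set of $\gamma$ is therefore not $h$-invariant, and $\gamma'$ does not commute with $\gamma$. So only scalars commute with both, and the pair $(u_\pi,u'_\pi)$ determines $\delta_\pi$ up to a scalar.

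Suppose $\delta_\pi=P_1(h'-\xi_1)W$ is proportional to $\delta_{\tilde\pi}=\tilde P_1(h'-\xi_1)\tilde W$. The matrices $P_1,\tilde P_1,W,\tilde W,h'$ are defined over $k(\zeta,\xi_2,\ldots,\xi_M)$, and $\xi_1$ has degree greater than two over this field. Proportionality is expressed by equations of degree at most two in $\xi_1$. Hence, for a variable $t$,
$$
P_1(h'-t)W=c(t)\,\tilde P_1(h'-t)\tilde W.
$$
Taking determinants shows that $c(t)$ is constant. Comparing coefficients gives $P_1h'P_1^{-1}=\tilde P_1h'\tilde P_1^{-1}$. The diagonal matrix $P_1^{-1}\tilde P_1$ commutes with $h'$, so it is scalar. Then $W$ and $\tilde W$ are proportional, and we can repeat the argument. Thus $P_i$ and $\tilde P_i$ are proportional for every $i$. The ratio of the diagonal entries of $P_i$ is $\prod_{\pi(j)=i}t_j$. By Lemma~\ref{indep}, $\pi=\tilde\pi$.

\emph{Step 3. Counting.}
Suppose $H$ is discrete, so that $\|y-1\|\geq\eta>0$ for all $y\neq1$ in $H$. Since $\|y^{-1}\|=\|y\|$, distinct elements of norm at most $R$ are at distance at least $\eta/R$. They lie in a real vector space of dimension $8m$, so there are $O(R^{16m})$ of them. Step~2 and~\eqref{norm} now give
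$$
M^s=O\bigl(C^{32m(2s+1)}\bigr)\quad\text{as }\ell\to\infty,
$$
for each fixed $M$. This is false for $M>C^{64m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx} for $\KK=\CC$]
The Lie algebra of the Euclidean closure of $H$ is $H$-invariant. By Lemma~\ref{zar}, it is an ideal of the real Lie algebra $\mathfrak{sl}_2(\CC)^m$. So the identity component of this closure is the product of some of the factors of $G^m$. If any factors remain, the projection of $H$ to their product is discrete. This contradicts Proposition~\ref{nondiscrete} for the corresponding tuples $x_i$.
\end{proof}

\section{Transitivity of the automorphism group}

\begin{theor}\label{main}
Let $r\geq3$.
\begin{enumerate}
\item[$(i)$] If $\KK=\Fb$ with $p$ odd, then $\Aut(X_r)$ acts infinitely transitively on the smooth locus of the rigid variety $X_r$.
\item[$(ii)$] If $\KK=\CC$, then for every $m$, every orbit of the countable group $\Aut(X_r)$ on $m$-tuples of distinct smooth points is dense in $X_r^m$ in the Euclidean topology.
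\end{enumerate}
Both statements already hold for the subgroup $\mathcal G$ generated by $\Out(F_r)$ and the shears.
\end{theor}
\begin{proof}
Let $\mathcal O$ be a $\mathcal G$-orbit of an $m$-tuple of distinct points of $U_r$ in case $(i)$, and the Euclidean closure of such an orbit in case $(ii)$. It suffices to show that $\mathcal O$ contains a nonempty Zariski open subset of $X_r^m$. Indeed, any two such subsets meet, and over $\CC$ they are dense. We argue by induction on $m$ and represent each point by a tuple in $G^r$.

First, we may assume that the pair $(a_1,a_2)$ is irreducible at all $m$ points. To see this, use the induction hypothesis to move the first $m-1$ points so that all the finitely many pairs in Lemma~\ref{pair} are irreducible at them. One of these pairs is also irreducible at the last point. An automorphism of $F_r$ takes it to $(a_1,a_2)$.

Next, divide the points into groups according to the conjugacy class of $(a_1,\ldots,a_{r-1})$. Choose representatives so that these $r-1$ matrices coincide within each group. The matrices $a_r$ within a group are then distinct. By Theorem~\ref{approx}, we stay in $\mathcal O$ if we multiply $a_r$ on the left by an arbitrary element of $G$, chosen separately for each group. After a general choice, the $m$ values of $\tr a_r$ are distinct, and the pair $(a_2,a_r)$ is irreducible at all points.

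Theorem~\ref{approx}, combined with a permutation of the generators, also gives the following move. Suppose that, after the $j$-th matrix is deleted, the $m$ tuples are irreducible and pairwise non-conjugate. Then the $j$-th matrices can be replaced by arbitrary elements of $G$ without leaving $\mathcal O$.

Let $v_1,\ldots,v_r\in G^m$ be such that the $m$ traces of $v_1$ are distinct and the pairs $(v_1,a_r)$ and $(v_1,v_2)$ are irreducible at all points. This is a nonempty Zariski open condition. We replace $a_1$ by $v_1$, which is allowed because of the pair $(a_2,a_r)$. We then replace $a_2,\ldots,a_{r-1}$ by $v_2,\ldots,v_{r-1}$, using the pair $(v_1,a_r)$. Finally, we replace $a_r$ by $v_r$, using the pair $(v_1,v_2)$. Thus $\mathcal O$ contains the image of a nonempty open subset of $(G^r)^m$, and this image contains a nonempty open subset of $X_r^m$.
\end{proof}

\begin{re}
By Theorem~\ref{rigid}, every algebraic group of automorphisms of the smooth quasiaffine variety $U_r$ is finite. So over $\Fb$ this variety has all the properties asked for in~\cite[Problem~1]{Ar}. In characteristic zero, the results of~\cite{Ar} and~\cite{Pe} exclude a rigid affine example with a $2$-transitive automorphism group over any uncountable field. We do not know whether there is one over $\Qb$. It would also be interesting to decide whether $\Aut(X_r)$ is transitive on the points of $U_r$ over the ring of all algebraic integers.
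\end{re}

\end{document}
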